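\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\itshape A short proof of the blocking of hybrid zones by a wide opening.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a slightly unbalanced Allen-Cahn equation, which models the motion
of a hybrid zone, in a habitat where a narrow cylinder opens abruptly into a
wider one. Using branching reflected Brownian motion, Etheridge, Gooding and
Letter proved that the favoured allele is halted at the opening if the narrow
cylinder has radius below an explicit critical value, and that it takes over
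the habitat if the radius is above that value.

We give a short elementary proof of both results. Each needs just one
application of the comparison principle. The barrier is made from half an
oscillation of the balanced one-dimensional equation, raised by a small
constant. It is exactly constant outside a thin spherical layer, so that it
remains only to check the curvature and speed of a sphere, and the angle at
which it meets the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is a bistable equation for the frequency $u^\eps$ of a favoured
allele in a population whose heterozygotes are less fit than either homozygote:
\[
(AC_\eps)=\begin{cases}
\partial_t u^\eps=\Delta u^\eps+\frac{1}{\eps^2}u^\eps(1-u^\eps)
\big(2u^\eps-(1-\nu\eps)\big) & x\in\Omega,\ t>0,\\
\partial_n u^\eps=0 & x\in\partial\Omega,\ t>0,\\
u^\eps(x,0)=\1_{x_1\geq 0} & x\in\Omega.
\end{cases}
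\]
Here $\nu>0$ is fixed, $\eps>0$ is small, and $n$ is the outward normal to the
habitat $\Omega\subseteq\IR^d$, $d\geq 2$. The thin region across which
$u^\eps$ passes from near $0$ to near $1$ is the \emph{hybrid zone}.

Etheridge, Gooding and Letter \cite{EGL} found the critical size of an opening
at which the hybrid zone is brought to a halt. The purpose of this paper is to
give a much simpler proof of their main theorem, on blocking, and of its
converse, on invasion. These are Theorems~\ref{blocking} and~\ref{invasion}
below. We do not revisit their further results on cylinders of general profile
or on genetic drift.

\subsection{The deterministic problem}

Write $x=(x_1,x')\in\IR\times\IR^{d-1}$, fix $0<r_0<R_0$, and let
\begin{equation}\label{domain}
\Omega=\{x:\|x'\|<r_0\}\cup\{x: x_1<0,\ \|x'\|<R_0\};
\end{equation}
see Figure~\ref{fig}. The favoured allele initially fills the narrow cylinder,
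and tries to spread to the left.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[gray!40] (0,0.6) -- (0,0.95) arc (90:270:0.95) -- (0,-0.6)
  arc (270:90:0.6) -- cycle;
\draw[thick] (-3,1.6)--(0,1.6)--(0,0.6)--(2.2,0.6);
\draw[thick] (-3,-1.6)--(0,-1.6)--(0,-0.6)--(2.2,-0.6);
\node at (0.8,0) {$v=1$};
\node at (-2,0) {$v=2\delta$};
\node[above] at (1.3,0.6) {\footnotesize $\|x'\|=r_0$};
\node[above] at (-1.5,1.6) {\footnotesize $\|x'\|=R_0$};
\node at (-3.4,-1.6) {(i)};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[thick] (-3,1.6)--(0,1.6)--(0,0.6)--(2.2,0.6);
\draw[thick] (-3,-1.6)--(0,-1.6)--(0,-0.6)--(2.2,-0.6);
\draw[dashed] (0.6,0) circle (0.6);
\draw (0,0) circle (0.6);
\draw (0,1.4) arc (90:270:1.4);
\draw (-25.4:1.4) arc (-25.4:25.4:1.4);
\draw[->] (0.45,0)--(0,0);
\draw[->] (-0.7,0)--(-1.3,0);
\node at (-3.4,-1.6) {(ii)};
\end{scope}
\end{tikzpicture}
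\caption{(i) The domain $\Omega$ and the barrier $v$ for blocking, which varies
only in the shaded layer. (ii) For invasion, a sphere slides to the opening and
then expands.}
\label{fig}
\end{figure}

That a sudden widening can stop a bistable front was shown by \cite{CG}.
\cite{BBC} give conditions for blocking and for propagation in cylinders of
varying cross-section, and \cite{HZ} do so in funnel-shaped domains. For
numerical thresholds, and an approximate model that predicts them, see
\cite{CCGS}.

For small $\eps$ the threshold is explicit. The hybrid zone then advances with
normal speed close to $\nu$ minus the sum of its principal curvatures.
Results of this kind, over finite time intervals, are proved analytically in
\cite{Chen,AHM} and probabilistically in \cite{EFP,Goo}. A spherical zone of
radius $r$ thus has speed about $\nu-(d-1)/r$, which changes sign at
\[
\rho_*=\frac{d-1}{\nu}.
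\]
If $r_0<\rho_*$, a hemisphere covering the opening is too curved to advance.

\begin{theorem}\label{blocking}
Let $u^\eps$ solve $(AC_\eps)$ in the domain \eqref{domain}, with
$r_0<\rho_*$. Let $k\geq1$ and set $M(k)=6(k+1)$. There is $\widehat\eps>0$
such that, for all $\eps\in(0,\widehat\eps)$, $t\geq0$ and $x\in\Omega$,
\[
\text{if }x_1<0\text{ and }\|x\|\geq r_0+M(k)\eps|\log\eps|,
\text{ then }u^\eps(x,t)\leq\eps^k.
\]
\end{theorem}

Theorem~1.6 of \cite{EGL} asserts this bound at the points lying at least
$M(k)\eps|\log\eps|$ beyond a hemisphere $\{\|x\|=r,\ x_1<0\}$, for a given
$r\in(r_0,R_0)$. Theorem~\ref{blocking} contains it, with constants that do not
depend on $r$. Our second result contains Theorem~1.7 of \cite{EGL}, in which
$\eps^k$ is replaced by an arbitrary fixed positive number.

\begin{theorem}\label{invasion}
Let $u^\eps$ solve $(AC_\eps)$ in the domain \eqref{domain}, with
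$r_0>\rho_*$. Let $k\geq1$ and $0<c<\nu-(d-1)/r_0$. There is $\widehat\eps>0$
such that, for all $\eps\in(0,\widehat\eps)$ and $x\in\Omega$,
\[
\text{if }t\geq\frac{|x_1|+2R_0}{c},\text{ then }u^\eps(x,t)\geq1-\eps^k.
\]
\end{theorem}

\subsubsection*{Other domains}

The proof of blocking sees only the part of the boundary near one sphere, and
so it gives more.

\begin{theorem}\label{other}
Let $u^\eps$ solve $(AC_\eps)$ in a Lipschitz domain $\Omega$. Suppose that
there are $p\in\IR^d$ and $0<r<r'<\rho_*$ such that
\begin{enumerate}
\item $\Omega\cap\{x_1=0\}$ is contained in the open ball $B(p,r)$;
\item $(x-p)\cdot n\leq0$ for almost every $x\in\partial\Omega$ with
$x_1\leq0$ and $r<\|x-p\|<r'$.
\end{enumerate}
Then the conclusion of Theorem~\ref{blocking} holds with $\|x-p\|$ and $r$ in
place of $\|x\|$ and $r_0$.
\end{theorem}

For example, let the narrow cylinder open into the cone
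$\{x_1<0,\ \|x'\|<r_0-x_1\tan\alpha\}$. Taking $p$ to be the apex and
$r=r_0/\sin\alpha$, we recover the condition $r_0<\rho_*\sin\alpha$ for
blocking given in \cite[Section~2.8]{EGL}.

\subsection{Outline of the paper}

The only earlier proof of these results that we know is that of \cite{EGL}. It
represents $u^\eps$ by a voting procedure on a branching reflected Brownian
motion, shows that an interface forms, couples the distance to that interface
with a one-dimensional Brownian motion, and then bootstraps in time. None of
these steps is needed here.

In Section~\ref{sec:basic} we recall the comparison principle and construct a
one-dimensional profile that is constant outside a bounded interval. In
Section~\ref{sec:upper} we compose it with a distance function to obtain an
upper solution. Theorem~\ref{blocking} follows in Section~\ref{sec:blocking} by
taking the distance to a fixed hemisphere, and Theorem~\ref{invasion} in
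Section~\ref{sec:invasion} by taking the distance to a moving sphere.
Section~\ref{sec:other} treats other domains. Because $\Omega$ is unbounded and
has corners, we include the standard proof of the comparison principle in the
Appendix.

The hemisphere is the one used in \cite{EGL}, and sliding a ball through the
domain is a device of \cite{BBC} and \cite{EGL}. The analytic ingredients have
classical sources. Adding a constant to a front to make a barrier goes back to
\cite{FM}, and using pieces of phase-plane orbits as barriers to \cite{AW}.
Half-periods of the balanced equation are the building blocks of \cite{CP}.
Barriers of the form `profile of a distance function' are used in
\cite{Chen,AHM}. What we add is their combination in Lemma~\ref{profile}. Since
that profile reaches its limits in finite distance, we can dispense with the
cut-off functions, correctors and time-dependent shifts of the usual barrier
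constructions. In particular, our barrier for blocking is stationary and
satisfies the boundary condition exactly.

\section{The deterministic model}

\subsection{Basic results}\label{sec:basic}

Throughout, we write
\[
g(s)=s(1-s),\qquad f_\gamma(s)=g(s)(2s-1+\gamma),
\]
and we shall use the identities
\begin{equation}\label{identities}
f_\gamma=f_0+\gamma g,\qquad f_0=-gg',\qquad f_0'=6g-1,\qquad
f_\gamma(1-s)=-f_{-\gamma}(s).
\end{equation}
Consider the problem
\begin{equation}\label{pde}
\partial_tu=\Delta u+\eps^{-2}f_\gamma(u)\ \text{ in }\Omega,\qquad
\partial_nu=0\ \text{ on }\partial\Omega.
\end{equation}
It is solved by $u^\eps$ with $\gamma=\nu\eps$, and by $1-u^\eps$ with
$\gamma=-\nu\eps$.

\subsubsection*{The comparison principle}

We call $v:\Omega\times[0,\infty)\to[0,1]$ an \emph{upper solution} of
\eqref{pde} if $v$ and $\nabla v$ are continuous with bounded weak derivatives
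in $(x,t)$, and, almost everywhere,
\begin{equation}\label{upper}
\partial_tv-\Delta v-\eps^{-2}f_\gamma(v)\geq0\ \text{ in }\Omega,\qquad
\partial_nv\geq0\ \text{ on }\partial\Omega.
\end{equation}

\begin{proposition}\label{comparison}
Let $\Omega$ be a Lipschitz domain, $u$ a solution of \eqref{pde} with values
in $[0,1]$, and $v$ an upper solution. If $u\leq v$ at time $0$, then $u\leq v$
at all times.
\end{proposition}

\subsubsection*{A one-dimensional profile}

The exact travelling wave satisfies $U''+f_\gamma(U)=\gamma U'$ and has
infinite tails. At the price of a small change in speed, we can remove them.

\begin{lemma}\label{profile}
Suppose that $\delta>0$ and $12\delta+2|\gamma|\leq1$. There are
$L\in(0,6|\log\delta|]$ and a nondecreasing $C^1$ function $Q$, with $Q'$
Lipschitz, such that $Q=2\delta$ on $(-\infty,-L]$, $Q=1$ on $[0,\infty)$, and
\begin{equation}\label{key}
Q''+f_\gamma(Q)\leq(\gamma+6\delta)Q'\qquad\text{on }\IR\setminus\{-L,0\}.
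\end{equation}
\end{lemma}

\begin{proof}
Let $P$ increase strictly from $\delta$ to $1-\delta$ according to
\begin{equation}\label{orbit}
P'=\sqrt{g(P)^2-g(\delta)^2}.
\end{equation}
For $\delta\leq s\leq\frac12$ we have
$g(s)-g(\delta)=(s-\delta)(1-s-\delta)\geq(s-\delta)/4$ and
$g(s)+g(\delta)\geq(s+\delta)/2$. By symmetry about $\frac12$, the passage
therefore takes a time
\[
L=2\int_\delta^{1/2}\frac{ds}{\sqrt{g(s)^2-g(\delta)^2}}
\leq2\sqrt8\int_\delta^{1/2}\frac{ds}{\sqrt{s^2-\delta^2}}
=2\sqrt8\,\operatorname{arcosh}\frac1{2\delta}\leq6|\log\delta|.
\]
Translate $P$ so that it is defined on $[-L,0]$. Then $P'$ vanishes at both
ends, and in between $P''=g(P)g'(P)=-f_0(P)$. Set $Q=P+\delta$ on $[-L,0]$, and
extend $Q$ by constants. It remains to check \eqref{key}.

Outside $[-L,0]$, it holds because $f_\gamma(2\delta)\leq0=f_\gamma(1)$.
Inside, \eqref{orbit} gives $|g(P)-Q'|\leq g(\delta)\leq\delta$. As $|g'|\leq1$
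on $[0,1]$, it follows that $|g(s)-Q'|\leq2\delta$ for every $s\in[P,Q]$. By
\eqref{identities} and the Mean Value Theorem, for some such $s$,
\begin{align*}
Q''+f_\gamma(Q)&=f_0(Q)-f_0(P)+\gamma g(Q)
=\delta\big(6g(s)-1\big)+\gamma g(Q)\\
&\leq(\gamma+6\delta)Q'-\delta\big(1-12\delta-2|\gamma|\big)
\leq(\gamma+6\delta)Q'.\qedhere
\end{align*}
\end{proof}

\subsection{The upper solution}\label{sec:upper}

Our barriers have the form $v=Q(\psi/\eps)$, where $\psi(x,t)$ is the signed
distance to a sphere. Off the \emph{layer} $\{-\eps L<\psi<0\}$, the function
$v$ equals $2\delta$ or $1$, and $\nabla v=0$. Since $|\nabla\psi|=1$, the
chain rule and \eqref{key} give, almost everywhere,
\begin{align*}
\partial_tv-\Delta v-\frac{f_\gamma(v)}{\eps^2}
&=\frac{Q'}{\eps}\big(\partial_t\psi-\Delta\psi\big)
-\frac{Q''+f_\gamma(Q)}{\eps^2}\\
&\geq\frac{Q'}{\eps}
\Big(\partial_t\psi-\Delta\psi-\frac{\gamma+6\delta}{\eps}\Big),
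\end{align*}
where $Q$ and its derivatives are evaluated at $\psi/\eps$. Thus the first
inequality in \eqref{upper} holds as soon as
\begin{equation}\label{speed}
\partial_t\psi-\Delta\psi\geq\frac{\gamma+6\delta}{\eps}
\qquad\text{almost everywhere in the layer.}
\end{equation}

\subsection{Blocking (proof of Theorem~\ref{blocking})}\label{sec:blocking}

\begin{proof}[Proof of Theorem~\ref{blocking}]
Take $\gamma=\nu\eps$ and $\delta=\eps^{k+1}$, and set
$r_1=r_0+6\eps|\log\delta|=r_0+M(k)\eps|\log\eps|$. Since $r_0<R_0$ and
$r_0<\rho_*$, for all sufficiently small $\eps$ we have $2\delta\leq\eps^k$ and
\begin{equation}\label{conditions}
12\delta+2\nu\eps\leq1,\qquad r_1\leq R_0,\qquad
\frac{d-1}{r_1}\geq\nu+\frac{6\delta}{\eps}.
\end{equation}
With $\psi(x)=r_0-\|x\|$, define
\[
v(x)=\begin{cases}Q\big(\psi(x)/\eps\big)&x_1<0,\\ 1&x_1\geq0.\end{cases}
\]
The two pieces meet along the disc $\{x_1=0,\ \|x'\|<r_0\}$, near which both
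equal $1$, so $v$ has the regularity required of an upper solution.

The layer lies in $\{r_0<\|x\|<r_1\}$. There
$-\Delta\psi=(d-1)/\|x\|\geq\nu+6\delta/\eps$, which is \eqref{speed}. The
layer does not reach the curved walls of either cylinder, so $\nabla v=0$ on
them. On the flat wall $\{x_1=0,\ r_0<\|x'\|<R_0\}$, the radial vector
$\nabla v$ is tangential. Hence $\partial_nv=0$, and $v$ is an upper solution.

Since $v\geq\1_{x_1\geq0}$, Proposition~\ref{comparison} gives
$u^\eps(x,t)\leq v(x)$ for all $t\geq0$. Finally, $v(x)=2\delta\leq\eps^k$ when
$x_1<0$ and $\|x\|\geq r_1$.
\end{proof}

\begin{remark}
We have shown that $u^\eps\leq2\delta$ on $\{x_1<0,\ \|x\|\geq r_1\}$ for
\emph{any} positive $\eps$ and $\delta$ satisfying \eqref{conditions}. For
instance, given $r_0<r<R_0\wedge\rho_*$, we may take
$\delta=\exp(-(r-r_0)/(6\eps))$ for small $\eps$. So beyond the hemisphere of
radius $r$ the solution is exponentially small in $1/\eps$, uniformly in time.
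\end{remark}

\subsection{Invasion (proof of Theorem~\ref{invasion})}\label{sec:invasion}

\begin{proof}[Proof of Theorem~\ref{invasion}]
We bound $1-u^\eps$ from above, so now $\gamma=-\nu\eps$. Again take
$\delta=\eps^{k+1}$. By our choice of $c$, for all sufficiently small $\eps$
Lemma~\ref{profile} applies, $2\delta\leq\eps^k$, $\eps L<r_0$, and
\begin{equation}\label{conditions2}
c+\frac{d-1}{r_0-\eps L}\leq\nu-\frac{6\delta}{\eps}.
\end{equation}
Consider a sphere that slides to the origin at speed $c$ and then expands at
speed $c$. That is, set
\[
p(t)=\big((r_0-ct)_+,0\big),\qquad\rho(t)=r_0\vee ct,\qquad
\psi(x,t)=\|x-p(t)\|-\rho(t),
\]
and $v=Q(\psi/\eps)$. In the layer $\|x-p(t)\|>r_0-\eps L>0$, so $v$ has the
required regularity. Moreover, there we have $\partial_t\psi\geq-c$ and
$\Delta\psi\leq(d-1)/(r_0-\eps L)$, so \eqref{speed} follows from
\eqref{conditions2}.

While $ct\leq r_0$, the ball $B(p(t),r_0)$ lies in $\Omega$, and so
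$\nabla v=0$ on $\partial\Omega$. Afterwards $\nabla v$ is a nonnegative
multiple of $x$, and on the three walls $x\cdot n$ equals $r_0$, $R_0$ or $0$.
In both cases $\partial_nv\geq0$, so $v$ is an upper solution.

The initial ball lies in $\{x_1>0\}$, so $v(x,0)=1$ for $x_1<0$, and
$1-u^\eps\leq v$ at time $0$. By Proposition~\ref{comparison} this inequality
persists. If $ct\geq|x_1|+2R_0$, then $ct\geq\|x\|+r_0$ and
$\psi(x,t)=\|x\|-ct\leq-\eps L$. Therefore
$1-u^\eps(x,t)\leq2\delta\leq\eps^k$.
\end{proof}

\begin{remark}
For any $r_0$, the planar choice $v=Q(-x_1/\eps)$ is also an upper solution for
$\gamma=-\nu\eps$ and small $\eps$. Indeed, \eqref{speed} reads
$6\delta\leq\nu\eps$, while $\nabla v$ is parallel to the axis and vanishes on
the flat wall. As $v=1$ for $x_1\leq0$, we obtain $u^\eps\geq1-\eps^k$ for
$x_1\geq M(k)\eps|\log\eps|$ and all $t\geq0$. In the setting of
Theorem~\ref{blocking}, both alleles therefore persist, as observed in
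\cite[Remark~1.8]{EGL}.
\end{remark}

\subsection{Other domains}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{other}]
Define $v$ as in Section~\ref{sec:blocking}, with $\psi(x)=r-\|x-p\|$, and with
$r$, $r'$ in place of $r_0$, $R_0$ in $r_1$ and in \eqref{conditions}. By the
first hypothesis, $v=1$ near $\Omega\cap\{x_1=0\}$, so $v$ has the required
regularity. In the layer,
$-\Delta\psi=(d-1)/\|x-p\|\geq\nu+6\delta/\eps$, which is \eqref{speed}. At a
boundary point where $\nabla v\neq0$, we have $x_1\leq0$ and $r<\|x-p\|<r'$,
and $\nabla v$ is a positive multiple of $p-x$. The second hypothesis then
gives $\partial_nv\geq0$, and Proposition~\ref{comparison} yields
$u^\eps\leq v$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{comparison}}

Solutions are understood in the usual weak sense. Thus, for every $T>0$ and
every compactly supported Lipschitz function $\chi$ on $\IR^d$, the product
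$\chi u$ lies in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$, and for
almost every $t$,
\begin{equation}\label{weak}
\langle\partial_tu,\varphi\rangle+\int_\Omega\nabla u\cdot\nabla\varphi
=\eps^{-2}\int_\Omega f_\gamma(u)\varphi
\end{equation}
for all $\varphi\in H^1(\Omega)$ of bounded support. Such solutions are
continuous for $t>0$. The function represented probabilistically in \cite{EGL}
is of this kind: conditioning on the first branching time shows that it
satisfies Duhamel's formula for the Neumann heat semigroup.

By Green's formula and \eqref{upper}, $v$ satisfies \eqref{weak} with $\geq$ in
place of equality whenever $\varphi\geq0$. Let $w=(u-v)_+$, and let $K$ be the
Lipschitz constant of $\eps^{-2}f_\gamma$ on $[0,1]$. Subtract the two
relations, take $\varphi=\chi^2w$ with $\chi\geq0$, and use
$\nabla(u-v)\cdot\nabla(\chi^2w)\geq-|\nabla\chi|^2w^2$. Since $w=0$ at time
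$0$, integration in time gives
\[
\frac12\int_\Omega\chi^2w(x,t)^2\,dx
\leq\int_0^t\!\int_\Omega\big(|\nabla\chi|^2+K\chi^2\big)w(x,s)^2\,dx\,ds.
\]
Choose $\chi=(e^{-\|x\|}-1/j)_+$, so that $\chi$ and $|\nabla\chi|$ are at most
$e^{-\|x\|}$, and let $j\to\infty$. The bounded function
$E(t)=\int_\Omega e^{-2\|x\|}w(x,t)^2\,dx$ then satisfies
$E(t)\leq2(1+K)\int_0^tE(s)\,ds$. By Gronwall's inequality $E\equiv0$, and so
$u\leq v$.\qed

\end{document}
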